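\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Flag minors, Lusztig cones and regions of linearity\\[3pt]
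for the canonical basis of type $A_4$}

\bigskip
{\bf Abstract}\\[3pt]
\parbox{5.15in}{
In type $A_4$, Carter and Marsh showed that the monomials attached to a
Lusztig cone have string parameters filling that cone and Lusztig parameters
filling a simplicial region of linearity of Lusztig's reparametrization
function. They also showed that this identifies the graph of commutation
classes of reduced words with the graph of simplicial regions. Their proof
uses a list of $144$ regions and computer calculations for $62$ classes. We
give a proof that can be checked by hand and lists neither regions nor
classes. It includes Marsh's theorem that the monomials lie in the canonical
basis. The proof that a Lusztig cone maps linearly onto a region of linearity
is valid in type $A_n$ for every $n$.}
\end{center}

\section{Introduction}

Let $U^-$ be the negative part of the quantized enveloping algebra of type
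$A_n$, with generators $F_1,\ldots,F_n$ and canonical basis $\B$, and put
$N=n(n+1)/2$. By a {\em word} we mean a reduced expression
$\bi=(i_1,\ldots,i_N)$ for the longest element of the Weyl group. A word gives
two parametrizations of $\B$, that of Lusztig and that by strings:
$$\phi_\bi:\B\to\N^N,\qquad \psi_\bi:\B\to Y_\bi\subseteq\N^N.$$

Let $\bj$ be the word made of $n+1$ blocks listing alternately the odd and the
even letters, and let $\bj'$ be the similar word beginning with the even
letters. For $n=4$ we have $\bj=(1,3,2,4,1,3,2,4,1,3)$. The function
$R=\phi_{\bj'}\phi_\bj^{-1}$ extends to a piecewise-linear map of $\R^N$. A
{\em region of linearity} is a set $\{x:R(x)=L(x)\}$, with $L$ linear, which
has non-empty interior. Regions turn out to be convex cones. A {\em simplicial
region} is the intersection of $\R_{\geq0}^N$ with a region having the least
possible number of walls.

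Lusztig \cite{L3} attached to each word a cone $C_\bi\subseteq\N^N$, recalled
in \S3, and the set of monomials
$$M_\bi=\{F_\bi^{(\ba)}:\ba\in C_\bi\},\qquad
F_\bi^{(\ba)}=F_{i_1}^{(a_1)}\cdots F_{i_N}^{(a_N)}.$$
The theorem of Carter and Marsh \cite{CM} asserts that in type $A_4$
$$M_\bi\subseteq\B,\qquad \psi_\bi(M_\bi)=C_\bi,\qquad
\phi_\bj(M_\bi)=X_\bi\cap\N^N,$$
where $X_\bi$ is a simplicial region. Moreover
$S_\bi^\bj=\phi_\bj\psi_\bi^{-1}$ is linear on $C_\bi$, and $\bi\mapsto X_\bi$
is an isomorphism from the graph of commutation classes of words to the graph
of all simplicial regions. The first assertion is taken there from Marsh
\cite{M1}. The others are obtained by tabulating the regions and by running
two algorithms on each commutation class. Our purpose is to prove all these
assertions without such calculations.

The main observation is as follows. Lusztig parameters are read off from
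orders of flag minors, and each such order is a minimum, over tableaux, of
linear forms in the string parameters. Lusztig's inequalities force the
largest tableau to attain the minimum, so $S_\bi^\bj$ is linear on $C_\bi$.
When a wall of $C_\bi$ is crossed, the minimizing tableaux change for exactly
one of $\bj,\bj'$, so the image is a whole region. This holds for all $n$ and
proves Conjecture 4.1 of \cite{CM}. Two further arguments complete the proof
for $n=4$. The radical series of a module shows that every region is spanned
by vectors attached to Young diagrams, and this allows us to recognize the
simplicial ones. Finally, a rank two identity reduces the inclusion
$M_\bi\subseteq\B$ to a single word, for which it follows from a sum of
squares.

Much of the method has earlier sources. The use of chamber minors is due to
Berenstein, Fomin and Zelevinsky \cite{BFZ}, and Proposition \ref{string} is a
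type $A$ form of a formula of Berenstein and Zelevinsky
\cite[Theorem 3.7]{BZ2}. The closest work after \cite{CM} is that of Caldero,
Marsh and Morier-Genoud \cite{CMM}, who used the substitution (\ref{z}) to
realize $C_\bi$ by twisted products of flag minors and to find its spanning
vectors. The inclusion $C_\bi\subseteq Y_\bi$ is due to Marsh \cite{M2} and
Premat (see \cite{CM}). The quadratic form of \S8, and its splitting into two
parts, come from Lusztig \cite{L3}; it was studied further in
\cite{M1,Re,Be}. The use of (P3) below to identify a tight monomial occurs in
R\"ohrich \cite[\S3]{Ro}.

We assume no result of \cite{CM}, \cite{CMM} or \cite{M1}. What we quote is
(P1)--(P3) and Theorems \ref{KS}, \ref{LZ} and \ref{crit}, all of which hold in
arbitrary rank.

\section{Parametrizations of the canonical basis}

The rank $n\geq2$ is arbitrary unless we say otherwise. We write $i\cdot j$ for
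the Cartan integers $2,-1,0$. We let the Kashiwara operators act on $\B$, and
$\varepsilon_i(b)$ is the largest $a$ with $\widetilde E_i^ab\neq0$. The
string $\psi_\bi(b)=\ba$ is given by $a_1=\varepsilon_{i_1}(b)$,
$a_2=\varepsilon_{i_2}(\widetilde E_{i_1}^{a_1}b)$, and so on. The following
facts are standard.

\begin{itemize}
\item[(P1)] (\cite{L1}, \cite{BZ1}, \cite[\S2]{Li}.) A commutation of two
letters exchanges the two corresponding coordinates of $\phi(b)$ and of
$\psi(b)$. A long braid relation replaces three coordinates $(x,y,w)$ by
$(x',y',w')$, where
$$\begin{array}{llll}
\mbox{for }\phi:& y'=\min(x,w),& x'+y'=y+w,& y'+w'=x+y;\\
\mbox{for }\psi:& w'=\min(x,y-w),& y'=x+w,& x'+w'=y.
\end{array}$$
\item[(P2)] (\cite{L2}.) The first coordinate of $\phi_\bi(b)$ is
$\varepsilon_{i_1}(b)$. If it is positive, $\widetilde E_{i_1}$ lowers it by
$1$ and fixes the other coordinates.
\item[(P3)] (\cite[Proposition 10.3]{Li}.) If $\psi_\bi(b)=\ba$, then $b$ has
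coefficient $1$ in the expansion of $F_\bi^{(\ba)}$ in $\B$.
\end{itemize}

The rule for $\phi$ is continuous and positively homogeneous, and it commutes
with adding $(1,\ldots,1)$. It therefore defines maps
$R_\bk^{\bk'}:\R^N\to\R^N$, independent of the chain of relations used to pass
from $\bk$ to $\bk'$. They preserve $\R^N_{\geq0}$, and $R=R_\bj^{\bj'}$.

The {\em chamber diagram} of $\bi$ has $n+1$ strings, numbered from the top at
the left-hand end. Its $k$th crossing lies in row $i_k$, that is, it exchanges
the strings in positions $i_k$ and $i_k+1$. We identify a chamber with the set
of strings passing below it. The chambers of row $j$ have size $n+1-j$ and run
from $[j+1,n+1]$ on the left to $[1,n+1-j]$ on the right. Call a subset of
$[1,n+1]$ {\em proper} if it is neither an initial nor a final interval. The
proper chambers are the $N-n$ bounded ones.

At the crossing $k$ of strings $p<q$, the chambers below, above, to the left
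and to the right have the form $S$, $Spq$, $Sq$, $Sp$, where $Sp$ means
$S\cup\{p\}$. For a function $\mu$ on chambers put
$$(\partial_\bi\mu)_k=\mu(S)+\mu(Spq)-\mu(Sp)-\mu(Sq),\qquad
(\nabla_\bi\mu)_k=\mu(Sq)-\mu(Sp).$$
A {\em labelling} of $\bi$ is such a function, real-valued, which vanishes on
all the sets $[1,u]$, $0\leq u\leq n+1$. By triangularity, $\partial_\bi$ and
$\nabla_\bi$ are isomorphisms from the space of labellings to $\R^N$.
Labellings $\mu$ of $\bk$ and $\mu'$ of $\bk'$ {\em correspond} if
$\partial_{\bk'}\mu'=R_\bk^{\bk'}(\partial_\bk\mu)$.

A commutation does not alter the chambers. A long braid relation, on strings
$p<q<r$, replaces a single chamber $Spr$ by $Sq$, or conversely.

\begin{lemma}\label{move}
Labellings of two words differing by this relation correspond if and only if
they agree on the common chambers and, writing $\mu$ for both,
\begin{equation}\label{TP}
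\mu(Sq)+\mu(Spr)=\min\bigl(\mu(Sp)+\mu(Sqr),\ \mu(Sr)+\mu(Spq)\bigr).
\end{equation}
In that case their images under $\nabla$ are related by the rule for $\psi$.
\end{lemma}

\begin{pf}
Suppose they agree on the common chambers. Only the three crossings
$pq,pr,qr$, whose order is reversed, touch the chamber that changes.
Substitute $\partial\mu$ in the first line of (P1) and $\nabla\mu$ in the
second. In each line the two linear equations hold identically and the
remaining one becomes (\ref{TP}). The converse follows since a labelling
corresponds to exactly one labelling of the other word.
\end{pf}

\section{The Lusztig cones and their tableaux}

Fix a word $\bi$. On the space of vectors $\ba\in\R^N$ we use the coordinates
\begin{equation}\label{z}
z_k=-a_k-\sum_{l>k}(i_k\cdot i_l)\,a_l .
\end{equation}
If a bounded chamber $I$ has ends $k<k'$, put $m_I=z_k-z_{k'}$. If $I$ is the
last chamber of a row, with left end $k$, put $m_I=z_k$. In either case $m_I$
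is the sum of the $a_l$ along the top and bottom of $I$, minus the $a_l$ at
its ends. Let
$$\hC_\bi=\{\ba\in\R^N: m_I\geq0\mbox{ for all bounded }I\}.$$
Lusztig's cone is, by definition, $C_\bi=\hC_\bi\cap\N^N$. His inequalities
thus say that {\em $z$ is weakly decreasing along each row}.

We record three identities. First let $\rho_k=q-p$, where $p<q$ are the
strings crossing at $k$. Then
\begin{equation}\label{rho}
\ba=\rho\quad\mbox{gives}\quad z=(-1,\ldots,-1).
\end{equation}
Indeed, consider the number of the string in position $i_k+1$ minus that of the
string in position $i_k$. This is $-\rho_k$ just after crossing $k$, it
changes by $-(i_k\cdot i_l)\rho_l$ at crossing $l$, and it ends as $-1$.

Next, the description of $m_I$ shows that
$\sum_I\chi(I)m_I=\sum_k(\partial_\bi\chi)_ka_k$ for any function $\chi$
vanishing on the final intervals, including the empty one. If $\chi$ is the
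indicator of the condition $i\in I$, $i+1\notin I$, we obtain
\begin{equation}\label{mi}
m_i:=-\sum_{I:\ i\in I,\ i+1\notin I}m_I=a_k,\quad
\mbox{where strings $i$ and $i+1$ cross at $k$.}
\end{equation}
Finally, let $K_j$ be the set of crossings of a string $p\leq j$ with a string
$q>j$. The number of these lying in the row of $I$ and to its left is
$$\chi_j(I)=|I\cap[1,j]|-\max(0,|I|-n-1+j).$$
Since $\partial_\bi\chi_j$ is $-1$ in row $j$ and $0$ elsewhere,
\begin{equation}\label{wt}
\sum_{k\in K_j}z_k=\sum_I\chi_j(I)m_I=-\sum_{k:\,i_k=j}a_k .
\end{equation}

We now draw subsets as Young diagrams. The {\em path} of $J\subseteq[1,n+1]$ has
heights
$$h^J_i=|J\cap[1,i]|+|[i+1,n+1]\setminus J|\qquad(0\leq i\leq n+1).$$
Its $p$th step goes up if $p\in J$ and down otherwise. It has a {\em peak} at
$i$ if $i\in J$, $i+1\notin J$, and a {\em valley} at $i$ if $i\notin J$,
$i+1\in J$. Among sets of size $n+1-j$, the lowest path is that of $[j+1,n+1]$,
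with heights $|i-j|$, and the highest is that of $[1,n+1-j]$. These two
enclose a tilted rectangle $\Pi_j$. Its {\em boxes} are the points $(i,s)$
between them with $s\equiv i+j+1 \pmod 2$. The box $(i,s)$ has {\em column}
$i$ and {\em height} $s$, and is {\em covered} by those of $(i\pm1,s+1)$ which
lie in $\Pi_j$. There is one box of height $1$ and one of the greatest height
$n$. The path of $J$ divides $\Pi_j$ into a lower part $\Pi^-(J)$ and an upper
part $\Pi^+(J)$.

A {\em tableau} for $J$ assigns to each box $x$ of $\Pi^+(J)$ a crossing
$T(x)$, whose row is the column of $x$, so that $T(x)<T(x')$ whenever $x'$
covers $x$. Let $y_i(t)=1+tE_{i+1,i}$ be an elementary matrix of size $n+1$,
and let $\Delta_J$ be the minor with rows $J$ and columns $[1,|J|]$. Then
\begin{equation}\label{minor}
\Delta_J\bigl(y_{i_1}(t_1)\cdots y_{i_N}(t_N)\bigr)
=\sum_T\ \prod_{x\in\Pi^+(J)}t_{T(x)} .
\end{equation}
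For in the exterior power $y_i(t)$ sends the basis vector $e_K$ to
$e_K+te_{s_iK}$ if $K$ has a peak at $i$, and otherwise fixes it. A term of
$\Delta_J$ is therefore a way of lowering the highest path to that of $J$, one
box at a time, by a subword of $\bi$ read from right to left.

Follow the set of positions occupied by the strings $j+1,\ldots,n+1$ from left
to right. Its path moves from the bottom of $\Pi_j$ to the top. A crossing in
row $i$ which finds a valley at $i$ turns it into a peak, and so sweeps out one
box. These are exactly the crossings in $K_j$. No crossing finds a peak, since
two strings cross only once. Recording when each box is swept gives a tableau
$T_j$ on the whole of $\Pi_j$, which is a bijection onto $K_j$.

\begin{lemma}\label{tab}
(a) $T_j(x)$ is the only crossing in its row which comes after $T_j(x')$ for
all $x'$ covered by $x$, and before $T_j(x')$ for all $x'$ covering $x$.

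(b) If $|J|=n+1-j$, every tableau $T$ for $J$ satisfies $T(x)\leq T_j(x)$ for
all $x\in\Pi^+(J)$.

(c) $T_j$ is the only tableau on the whole of $\Pi_j$.
\end{lemma}

\begin{pf}
Within the limits given in (a), the moving path has a valley in the column of
$x$ until $T_j(x)$, and a peak afterwards. So no other crossing of that row can
occur. Part (b) follows from (a) by downward induction on the height of $x$.
On the whole rectangle, upward induction gives the reverse inequality, whence
(c).
\end{pf}

Let $\ord$ denote the order of vanishing as $\tau\to0^+$. For $z\in\R^N$ put
$g(z)=y_{i_1}(\tau^{z_1})\cdots y_{i_N}(\tau^{z_N})$ and, for $|J|=n+1-j$,
$$\mu_z(J)=\ord\Delta_J(g(z))=\min_T\sum_{x\in\Pi^+(J)} z_{T(x)},\qquad
\lambda_z(J)=\sum_{x\in\Pi^+(J)}z_{T_j(x)}.$$
Both functions are zero on the sets $[1,u]$, and $\lambda_z$ is linear in $z$.
The Pl\"ucker relation
\begin{equation}\label{Pl}
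\Delta_{Sq}\Delta_{Spr}=\Delta_{Sp}\Delta_{Sqr}+\Delta_{Sr}\Delta_{Spq}
\end{equation}
has positive terms at $g(z)$, so $\mu_z$ satisfies (\ref{TP}). Hence {\em the
restrictions of $\mu_z$ to the chambers of the various words all correspond}.
Lemma \ref{tab}(b), (c) and (\ref{wt}) give
\begin{gather}
\mu_z=\lambda_z\qquad\mbox{for }\ba\in\hC_\bi,\label{lin}\\
\mu_z([j+1,n+1])=\lambda_z([j+1,n+1])=-\sum_{k:\,i_k=j}a_k
\qquad\mbox{for all }\ba.\label{left}
\end{gather}

\section{The transition function on the Lusztig cone}

For $|J|=u\in[1,n]$, let $\Delta'_J$ be the minor with rows $J$ and columns
$[1,u-1]\cup\{u+1\}$. At each crossing we have the Desnanot--Jacobi identity
\begin{equation}\label{DJ}
\Delta_S\Delta_{Spq}=\Delta'_{Sq}\Delta_{Sp}-\Delta_{Sq}\Delta'_{Sp}.
\end{equation}
On lower unitriangular matrices $\Delta'_{[1,u]}=0$. So for a chamber $J$ of
any word we obtain, by telescoping,
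\begin{equation}\label{tel}
\frac{\Delta'_J}{\Delta_J}=\sum
\frac{\Delta_S\Delta_{Spq}}{\Delta_{Sp}\Delta_{Sq}},
\end{equation}
summed over the crossings in the row of $J$ and to its right.

\begin{prop}\label{string}
Let $\ba\in\Z^N$, and suppose $\partial_\bk\mu_z\geq0$ for one, and hence
every, word $\bk$. Let $b\in\B$ be the element with
$\phi_\bk(b)=\partial_\bk\mu_z$ for all $\bk$. Then $\psi_\bi(b)=\ba$.
\end{prop}

\begin{pf}
Put $i=i_1$, $u=n+1-i$ and $J_0=[i+1,n+1]$. Write
$g=g(z)=y_i(\tau^{z_1})f$ and let $g'=f\,y_u(1)$. Then $g'$ is the matrix
attached to the word $(i_2,\ldots,i_N,u)$ and the vector
$(a_2,\ldots,a_N,0)$. Let $\mu'(J)=\ord\Delta_J(g')$. It suffices to show that
$\varepsilon_i(b)=a_1$ and that $\mu'$ gives the Lusztig parameters of
$\widetilde E_i^{a_1}b$, for we may then repeat the argument.

We have $\Delta_J(g')=\Delta_J(f)+\Delta'_J(f)$ if $|J|=u$, and
$\Delta_J(g')=\Delta_J(f)$ otherwise. If $J\neq J_0$ is a chamber of $\bi$,
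then $i+1\in J$ implies $i\in J$, so the minors with rows $J$ agree on $f$ and
$g$. By (\ref{tel}) and the hypothesis,
$\ord\Delta'_J(g)\geq\ord\Delta_J(g)$. No cancellation is possible, so
$\mu'(J)=\mu_z(J)$. Thus $\partial_\bi\mu'$ differs from $\phi_\bi(b)$ only in
its first coordinate.

At the first crossing $Sq=J_0$. The only tableau on $\Pi_i$ uses this
crossing, so $\Delta_{J_0}(f)=0$. Hence (\ref{DJ}), applied to $f$, reads
$\Delta_S(f)\Delta_{Spq}(f)=\Delta_{J_0}(g')\Delta_{Sp}(f)$. Taking orders
gives $(\partial_\bi\mu')_1=0$. By (P2), $\mu'$ gives the Lusztig parameters of
$\widetilde E_i^{\varepsilon_i(b)}b$, and
$\varepsilon_i(b)=\mu'(J_0)-\mu_z(J_0)$. This difference is $a_1$, by
(\ref{left}) for the two words.
\end{pf}

We next compute $\lambda_z$ on the chambers of $\bj$ and $\bj'$. For
$1\leq t\leq n+1$, let $(i,t)$ denote the crossing in row $i$ of the $t$th
block. It belongs to $\bj$ if $i+t$ is even, and to $\bj'$ if $i+t$ is odd. Let
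$J(i,t)$ be the set for which $\Pi^+(J(i,t))$ consists of the boxes of $\Pi_i$
of height greater than $t$.

The chamber to the right of the crossing $(i,t)$ is $J(i,t)$. Indeed, it is
obtained from $[i+1,n+1]$ by applying the reflections of blocks
$t,t-1,\ldots,1$ in turn, and these sweep out the boxes of heights
$1,2,\ldots,t$ in turn. The other chambers at this crossing are $J(i,t-2)$ and
$J(i\pm1,t-1)$, with the obvious meaning in rows $0$ and $n+1$.

A pair of labellings of $\bj$ and $\bj'$ which agree on the final intervals
is therefore the same thing as an {\em array} $d=(d(i,s))_{1\leq i,s\leq n}$,
by the rule
\begin{equation}\label{array}
\mu(J(i,t))=\sum_{s>t}d(i,s).
\end{equation}
Let $d^I$ be the indicator array of $\Pi^-(I)$. For proper $I$ define
$$v_I(i,t)=\begin{cases}
1&\mbox{if $I$ has a valley at $i$ and $t\leq h^I_i$,
or a peak at $i$ and $t>h^I_i$,}\\
0&\mbox{otherwise,}\end{cases}$$
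and let $v_i$ be the indicator of row $i$. We use the same symbols for the
restrictions of these functions to the crossings of $\bj$, or of $\bj'$.

\begin{lemma}\label{formula}
The array of $\lambda_z$ is $\sum_Im_Id^I$. For $\bk=\bj$ or $\bj'$,
\begin{equation}\label{S}
\partial_\bk\lambda_z=\sum_{I\ \rm bounded}m_Iv_I+\sum_{i=1}^nm_iv_i .
\end{equation}
\end{lemma}

\begin{pf}
By linearity we may assume that $z$ is $1$ on the crossings of row $j$ to the
left of a chamber $I$, and $0$ elsewhere. Then $m_I=1$ and the numbers
attached to other chambers are zero. Now $d(i,s)$ is the sum of $z_{T_i(x)}$
over the boxes $x\in\Pi_i$ of height $s$. It is $1$ if $(j,s)$ is one of the
lowest $\chi_i(I)=(h^I_i-|i-j|)/2$ boxes in its column of $\Pi_i$, and $0$
otherwise. This condition says that $(i,s)\in\Pi^-(I)$, so $d=d^I$.

Write $[\,\cdot\,]$ for the indicator of a condition, and $h=h^I$. We claim that
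the labellings with array $d^I$ satisfy
$$(\partial\mu)_{(i,t)}=\tfrac12(h_{i-1}+h_{i+1}-2h_i)\,[t\leq h_i].$$
Both sides vanish for the lowest path. Adding a box $(i,s)$ changes both sides
by $[t\leq s]$ in rows $i\pm1$, and by $-[t\leq s-1]-[t\leq s+1]$ in row $i$.
This proves the claim. The right-hand side is $v_I$ minus the sum of the $v_i$
over the peaks of $I$, where $v_I$ is read as $0$ for the last chamber of a
row. Now use the definition of $m_i$ in (\ref{mi}).
\end{pf}

\noindent{\bf Example.} For $n=4$ and $I=\{2,3,5\}$ the path is
$(2,1,2,3,2,3)$. On $\bj$, the two valleys contribute $(1,1)$ and $(4,2)$, and
the peak contributes $(3,5)$. So $v_I=(1,0,0,1,0,0,0,0,0,1)$. This is the
vector of the partial quiver RLL in \cite[Table VI]{CM}.

\medskip
Let $X_\bi\subseteq\R^N$ be the cone spanned by $v_1,\ldots,v_n$ and the $v_I$
for the bounded chambers $I$ of $\bi$, all restricted to $\bj$. Let
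$\hX_\bi=X_\bi+\sum_i\R v_i$.

\begin{prop}\label{cone}
We have $C_\bi\subseteq Y_\bi$. For $\bk=\bj$ or $\bj'$, the linear map
$\ba\mapsto\partial_\bk\lambda_z$ is invertible and agrees with
$\phi_\bk\psi_\bi^{-1}$ on $C_\bi$. Moreover
$$X_\bi=\hX_\bi\cap\R^N_{\geq0},\qquad S_\bi^\bj(C_\bi)=X_\bi\cap\N^N.$$
\end{prop}

\begin{pf}
For $\ba\in\hC_\bi\cap\Z^N$ we have $\mu_z=\lambda_z$. So (\ref{mi}),
(\ref{S}) and Proposition \ref{string} give the cycle of implications
$$\ba\geq0\ \Rightarrow\ \mbox{all }m_i\geq0\ \Rightarrow\
\partial_\bk\lambda_z\geq0\ \Rightarrow\ \ba\in Y_\bi\ \Rightarrow\ \ba\geq0,$$
and under these conditions
$\phi_\bk\psi_\bi^{-1}(\ba)=\partial_\bk\lambda_z$. By (\ref{rho}), every point
of $\hC_\bi$ becomes positive on adding a large multiple of $\rho$, so $C_\bi$
is the set of lattice points of a cone with non-empty interior. Our rational
linear map is injective on this set, and is therefore invertible. In
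particular the vectors in (\ref{S}) form a basis, and the cycle above gives
$X_\bi=\hX_\bi\cap\R^N_{\geq0}$.

If $x\in X_\bi\cap\N^N$, then $cx=S_\bi^\bj(\ba)$ for some integer $c>0$ and
some $\ba\in C_\bi$. By (P1) and (P2), $\psi_\bi\phi_\bj^{-1}$ commutes with
multiplication by $c$. Hence $\ba/c=\psi_\bi\phi_\bj^{-1}(x)$ is integral, and
lies in $C_\bi$.
\end{pf}

\section{Regions of linearity of the function $R$}

Let $\Gamma$ be the set of arrays given by corresponding labellings $\mu$ of
$\bj$ and $\mu'$ of $\bj'$. This is the graph of $R$, in different linear
coordinates. The next lemma rests on a case of the Laurent phenomenon
\cite{FZ}, for which (\ref{tel}) gives a quick proof.

\begin{lemma}\label{concave}
Each value $\mu'(J)$ is the minimum of finitely many integral linear forms in
$\mu$. The same holds with $\bj$ and $\bj'$ exchanged.
\end{lemma}

\begin{pf}
Let $\mathcal L$ be the algebra of rational functions on the lower
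unitriangular group generated by the $\Delta_K^{\pm1}$, for $K$ a chamber of
$\bj$. Differentiating $g\mapsto gy_u(t)$ at $t=0$ gives a derivation, which
sends $\Delta_K$ to $\Delta'_K$ if $|K|=u$ and to $0$ otherwise. By
(\ref{tel}), it preserves $\mathcal L$. These derivations move the columns of a
minor to the right one step at a time. Starting from $\Delta_{[p,n+1]}$, we
find in $\mathcal L$ the minor with rows $[p,n+1]$ and columns
$\{q\}\cup[p+1,n+1]$, for any $q<p$. This minor is the entry $g_{pq}$. Hence
the $N$ non-constant $\Delta_K$ are algebraically independent, and $\Delta_J$
is a Laurent polynomial in them.

A chain of relations (\ref{Pl}) expresses the same function without
subtraction. On substituting $\tau^{\mu(K)}$ for $\Delta_K$, this expression
has order $\mu'(J)$, by Lemma \ref{move}. So $\mu'(J)$ is the least of the
linear forms given by the Laurent monomials whenever these take distinct
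values, and hence always, by continuity. The argument for $\bj'$ is the same.
\end{pf}

\begin{cor}\label{face}
Each region of linearity $X$ is a rational convex polyhedral cone. There is a
linear form $\ell$ on arrays which is non-negative on $\Gamma$ and vanishes on
exactly the part $\Gamma_X$ of $\Gamma$ lying over $X$.
\end{cor}

\begin{pf}
On $X$ each $\mu'(J)$ is a linear form $L_J(\mu)$. As $X$ has an interior,
$L_J$ is one of the forms in Lemma \ref{concave}. Thus $X$ is defined by
requiring each $L_J$ to be the least of its forms, and we may take
$\ell=\sum_J(L_J(\mu)-\mu'(J))$.
\end{pf}

\begin{prop}\label{region}
$\hX_\bi$ is a region of linearity of $R$. It has $N-n$ walls.
\end{prop}

\begin{pf}
Let $L$ be the invertible linear map with
$L(\partial_\bj\lambda_z)=\partial_{\bj'}\lambda_z$ for all $z$. The cone
$\hX_\bi$ is the image of $\hC_\bi$, so it has $N-n$ walls, and by (\ref{lin})
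it lies in the region $X=\{x:R(x)=L(x)\}$. Suppose $X$ is larger. By convexity
the relative interior of some wall $m_I=0$ of $\hX_\bi$ lies in the interior
of $X$. Take $z$ giving such a point. Let $I$ lie in row $j$, with ends
$k<k'$. Then $z_k=z_{k'}$, and apart from this $z$ decreases strictly along
the rows.

Now increase $z_{k'}$ slightly. The point $\partial_\bj\mu_z$ stays in $X$, so
$$L\,\partial_\bj(\lambda_z-\mu_z)=\partial_{\bj'}(\lambda_z-\mu_z).$$
Thus $\lambda_z=\mu_z$ on the chambers of $\bj$ if and only if this holds on
the chambers of $\bj'$.

A tableau for $J(i,t)$ can attain the minimum now only if it did so before. By
Lemma \ref{tab}(b), it must then agree with $T_i$, except that an entry $k'$
may be replaced by $k$. So $\mu_z(J(i,t))<\lambda_z(J(i,t))$ if and only if
$k'=T_i(j,s)$ for some $s>t$ and this replacement gives a tableau. If
$s>t+1$ it does not, by Lemma \ref{tab}(a), since all boxes covered by $(j,s)$
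are present. If $s=t+1$ it does, since none of them is present.

The latter case occurs, because $k'$ lies in some $K_i$, and it forces
$i+t\equiv j\pmod2$. By (\ref{left}) it does not occur at a final interval.
Hence $\mu_z$ and $\lambda_z$ differ on the chambers of exactly one of
$\bj,\bj'$. This is a contradiction.
\end{pf}

\section{The simplicial regions in type $A_4$}

We must now show that there are no other simplicial regions. We quote two
theorems for this purpose.

Let $V=\bigoplus V_i$ be a module for the preprojective algebra of type $A_n$.
Replacing $V_i$ by the sum of the images of the arrows ending at $i$ gives a
submodule. Do this for the letters of a word $\bk$ in turn, and call the
sequence of drops in dimension the {\em $\bk$-string} of $V$. The
identification of $\B$ with the irreducible components of the varieties of
such modules \cite[Theorem 5.3.2]{KS} gives the following, on taking a general
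point of the component of $b$.

\begin{theorem}[Kashiwara and Saito]\label{KS}
For each $b\in\B$ there is a module $V$ such that, for every word $\bk$, the
$\bk$-string of $V$ is $\psi_\bk(b)$ and the last submodule obtained is zero.
\end{theorem}

Two sets $I,J$ are (strongly) {\em separated} if there are no $p<q<r$ with
$p,r$ in one of $I\setminus J$, $J\setminus I$ and $q$ in the other.

\begin{theorem}[Leclerc and Zelevinsky {\cite[Theorem 1.6]{LZ}}]\label{LZ}
Any family of pairwise separated subsets of $[1,n+1]$ occurs among the
chambers of some word.
\end{theorem}

In particular every set is a chamber of some word. So (\ref{lin}) and Lemma
\ref{formula} show that $\Gamma$ contains every $d^I$, and also the linear span
$H$ of the $n$ arrays of the full rectangles $\Pi_j$.

\begin{prop}\label{span}
Every integral array in $\Gamma$ is, modulo $H$, a sum of arrays $d^I$ with
$I$ proper.
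\end{prop}

\begin{pf}
Let the array come from labellings $\mu,\mu'$. Put
$\sigma(J)=|\Pi^+(J)|=\sum_{p\in J}p-\binom{|J|+1}{2}$. Then
$\partial\sigma=(-1,\ldots,-1)$ and $\nabla\sigma=\rho$. Also
$\sigma=\lambda_{(1,\ldots,1)}$, so its array lies in $H$. We may therefore add
$c\sigma$ to both labellings, for any $c\in\N$.

Use the word $\bi=\bj$ and the vector $\ba=\nabla_\bj\mu$. By (\ref{rho}), the
addition replaces $\mu_z$ by $\mu_z-c\sigma$, so it adds $c$ to each coordinate
of $\partial_\bj\mu_z$. Taking $c$ large, we may assume by Proposition
\ref{string} that $\nabla_\bj\mu=\psi_\bj(b)$ for some $b\in\B$. Then
$\nabla_{\bj'}\mu'=\psi_{\bj'}(b)$ by Lemma \ref{move}.

Take $V$ as in Theorem \ref{KS}, and let $\mathfrak r$ be the ideal generated
by the arrows. By induction on $t$, the space left at vertex $i$ after the
letter $(i,t)$ is $(\mathfrak r^tV)_i$. Its dimension is the sum of the later
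drops in row $i$, which is the label of $J(i,t)$. So (\ref{array}) gives
$$d(i,s)=\dim(\mathfrak r^{s-1}V/\mathfrak r^sV)_i .$$

The graded module $\bigoplus_s\mathfrak r^{s-1}V/\mathfrak r^sV$ is generated
in degree $s=1$. Adjoining generators one at a time, each at a single vertex,
we filter it by graded quotients of indecomposable projective modules. The
projective module at $j$ has the familiar basis indexed by $\Pi_j$: the box
$(i,s)$ lies at vertex $i$ in degree $s$, and the arrows send it, up to sign,
to the boxes covering it. Its graded quotients thus have the arrays $d^I$,
with $|I|=n+1-j$. For improper $I$ these lie in $H$.
\end{pf}

For a region $X$, let $\CC$ be the family of proper sets $I$ with
$d^I\in\Gamma_X$. The form $\ell$ of Corollary \ref{face} vanishes on $H$, so
Proposition \ref{span} gives
$$\Gamma_X=H+\sum_{I\in\CC}\R_{\geq0}\,d^I .$$
For proper $I$, the diagram $\Pi^-(I)$ has one box of height $1$ and none of
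height $n$, whereas an element of $H$ is determined by its entries of height
$n$. Also, distinct vectors with entries $0$ and $1$ are the vertices of their
convex hull. So $\Gamma_X/H$ is a pointed cone of dimension $N-n$ whose edges
are given by the $d^I$, $I\in\CC$. It follows that {\em $X$ has at least $N-n$
walls, with equality if and only if these $d^I$ are linearly independent}, in
which case $|\CC|=N-n$. In particular each $X_\bi$ is a simplicial region.

\begin{lemma}\label{swap}
Suppose $X$ has $N-n$ walls. Let $I,J\in\CC$, $\delta=h^I-h^J$ and
$e\in\{0,1\}$. Suppose that $\delta_p=\delta_q=-e$, where $q>p+1$, and that
$\delta_i>-e$ for $p<i<q$. Then $e=0$ and $\delta$ vanishes outside $[p,q]$.
\end{lemma}

\begin{pf}
On $[p,q]$, replace the path of $I$ by $h^J-e$ and that of $J$ by $h^I+e$. This
gives the paths of two sets $I',J'$. The array $d^{I'}+d^{J'}$ is obtained
from $d^I+d^J\in\Gamma_X$ by taking a non-empty set of boxes of $\Pi^-(I)$ and
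raising their heights by $e$.

Let $e=1$. By (\ref{array}), raising $(i,s)$ increases the label of $J(i,s)$ by
$1$ and changes no other label. All the boxes raised have the same parity of
$i+s$. So one of the two labellings is unchanged and the other increases
somewhere. But $d^{I'},d^{J'}\in\Gamma$, and by Lemma \ref{concave} each value
of either labelling is a superadditive function of the other labelling. This
is a contradiction.

Let $e=0$. Then $d^{I'}+d^{J'}=d^I+d^J$. Counting boxes of heights $1$ and $n$
shows that $I',J'$ are proper, and applying $\ell$ shows that they lie in
$\CC$. As $I'\neq I$, linear independence forces $I'=J$, which is the
assertion.
\end{pf}

\begin{prop}\label{all}
In type $A_4$, every simplicial region is one of the $X_\bi$.
\end{prop}

\begin{pf}
Let $X$ have $6$ walls, so that $|\CC|=6$. It suffices to show that the members
of $\CC$ are pairwise separated. For then they are the bounded chambers of a
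word $\bi$, by Theorem \ref{LZ}, and $X=\hX_\bi$.

Suppose $I,J\in\CC$ are not separated, with $r=|J|-|I|\geq0$. The function
$\delta=h^I-h^J$ runs from $r$ to $-r$. It steps up by $2$ (U) at the elements
of $I\setminus J$, and down by $2$ (D) at those of $J\setminus I$. There are at
most five such steps, and they contain UDU or DUD as a subsequence. We apply
Lemma \ref{swap} to $\pm\delta$.

If $r$ is even, the steps are UDUD, UDDU, DUUD, DUDU, DUDD or DDUD. In each
case $\delta$ leaves zero and returns to it, and is also non-zero elsewhere,
which the lemma forbids. If $r$ is odd, the lemma says that $\delta$ changes
sign only once. This leaves DUDDD, UDDDU, DDDUD, DDUDU and UDUDD. These give
five complementary pairs, which we call {\em exceptional}:
$$2\,|\,1345,\qquad 15\,|\,234,\qquad 4\,|\,1235,\qquad
35\,|\,124,\qquad 13\,|\,245 .$$

Say that two sets {\em clash} if they are neither separated nor an exceptional
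pair. It remains to show that six proper sets, no two of which clash, cannot
include an exceptional pair. The operation
$$I\mapsto\{p-1:p\in I,\ p>1\}\cup\{5:\mbox{if }1\notin I\}$$
preserves properness and separation, and permutes the exceptional pairs
cyclically. So we may assume that the pair is $2\,|\,1345$. The four other
sets are separated from both its members, so each contains both or neither of
$1,2$. They are therefore among
$$4,\ 35;\qquad 124,\ 1235;\qquad 3,\ 34,\ 125,\ 1245 .$$
The two sets of the first group clash, as do those of the second. In the third
group each of $3,34$ clashes with each of $125,1245$. So we would need one set
from each of the first two groups, together with either $3,34$ or $125,1245$.
The first choice is impossible, since $3$ clashes with $124$ and $34$ with
$1235$. So is the second, since $125$ clashes with $4$ and $1245$ with $35$.
\end{pf}

\section{An isomorphism of graphs}

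Two commutation classes are {\em adjacent} if they contain words differing by a
long braid relation. Two distinct simplicial regions are {\em adjacent} if they
have a common facet. In \cite{CM} it is required instead that they have a
common wall $Q=0$ and that their other walls agree modulo $Q$. This is
equivalent: it says that they have edges along the same $N-1$ lines, and a line
contains at most one ray of $\R_{\geq0}^N$.

\begin{prop}\label{graph}
We have $X_\bi=X_{\bi'}$ if and only if $\bi$ and $\bi'$ are in the same
commutation class. The regions $X_\bi,X_{\bi'}$ are adjacent if and only if the
classes are adjacent.
\end{prop}

\begin{pf}
The restriction of $v_I$ to $\bj$ determines its restriction to $\bj'$, by
applying $R$. Together they determine the peaks and valleys of $I$, and so $I$
itself. These vectors have entries $0$ and $1$, and differ from the $v_i$.
Hence the edges of $X_\bi$ determine the chambers of $\bi$, and two of the
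cones have a common facet precisely when their chambers differ by one set. In
particular, adjacent classes give adjacent regions.

Three strings $p<q<r$ enclose a triangle, which has one of two orientations.
The chambers inside it are those meeting $\{p,q,r\}$ in $\{q\}$ for one
orientation, and in $\{p,r\}$ for the other. The opposite pattern does not
occur in the diagram. The orientations determine the order of the crossings
along each string, and hence the commutation class. This proves the first
statement.

Suppose the chambers of $\bi$ and $\bi'$ differ by one set. Some triangle has
opposite orientations in the two diagrams. No chamber of $\bi$ inside it is a
chamber of $\bi'$, so it is a single chamber $I$. Just one neighbouring letter
lies between the two ends of $I$. After commutations we can therefore apply a
long braid relation at $I$, giving a word $\bi''$. Both $\hX_{\bi'}$ and
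$\hX_{\bi''}$ share the facet $m_I=0$ with $\hX_\bi$. Distinct regions have
disjoint interiors, so both lie on the far side of this facet. Their interiors
then meet, so they are equal, and $\bi'$, $\bi''$ are in the same class.
\end{pf}

\section{A correspondence of monomials}

A monomial is {\em tight} if it lies in $\B$. For an $N\times N$ matrix $A$ with
$A_{rs}=0$ unless $i_r=i_s$, put
$$Q(A)=-\sum_{r<r',\ s>s'}(i_r\cdot i_{r'})A_{rs}A_{r's'}
-\sum_{r}\sum_{s<s'}A_{rs}A_{rs'}-\sum_s\sum_{r<r'}A_{rs}A_{r's}.$$
Expanding the inner product of a monomial with itself gives the following
general criterion; our $Q$ is the negative of the form usually used.

\begin{theorem}[Reineke \cite{Re}, after Lusztig \cite{L3}]\label{crit}
$F_\bi^{(\ba)}$ is tight if and only if $Q(A)>0$ for every such matrix $A$ which
is not diagonal, has entries in $\N$, and has $r$th row sum and $r$th column sum
equal to $a_r$ for each $r$.
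\end{theorem}

Write $A=\diag(\ba)+Z$. Then $Z$ is {\em admissible}, meaning that it is a
non-zero integral matrix, supported where $i_r=i_s$, with non-negative entries
off the diagonal and with all row and column sums zero. For $r<s$, the
coefficient of $Z_{rs}$, or of $Z_{sr}$, in the part of $Q(A)$ linear in $\ba$
is $-a_r-a_s-\sum_{r<k<s}(i_r\cdot i_k)a_k=z_r-z_s$. Thus
\begin{equation}\label{split}
Q(A)=Q(Z)+\sum_{r<s}(Z_{rs}+Z_{sr})(z_r-z_s).
\end{equation}

\begin{lemma}\label{oneword}
Suppose that, for one word, $Q(Z)>0$ for all admissible $Z$. Then
$M_\bi\subseteq\B$ for every word $\bi$.
\end{lemma}

\begin{pf}
For $\ba\in C_\bi$ the last sum in (\ref{split}) is non-negative. So it is
enough to show that the hypothesis does not depend on the word.

For $\ba=c\rho$ that sum is zero, by (\ref{rho}). Also, for any admissible $Z$,
the matrix $\diag(c\rho)+Z$ is non-negative when $c$ is large. By Theorem
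\ref{crit}, the hypothesis for $\bi$ is therefore equivalent to the tightness of
$F_\bi^{(c\rho)}$ for all $c\in\N$. But this element of $U^-$ does not depend
on $\bi$. Indeed, a long braid relation on strings $p<q<r$ reverses the
exponents $c(q-p)$, $c(r-p)$, $c(r-q)$, and for $i\cdot j=-1$ we have the
quantum Verma identity \cite[\S3.4]{L1}
$$F_i^{(x)}F_j^{(x+y)}F_i^{(y)}=F_j^{(y)}F_i^{(x+y)}F_j^{(x)}.$$
\end{pf}

\begin{prop}\label{tight}
In type $A_4$ we have $M_\bi\subseteq\B$ for every word $\bi$.
\end{prop}

\begin{pf}
Let $Z$ be admissible for $\bj=(1,3,2,4,1,3,2,4,1,3)$. It has one block for each
letter $i$, of the form
$$\begin{pmatrix}
-\alpha&\alpha-\gamma&\gamma\\
\alpha-\delta&-x_i&\beta-\gamma\\
\delta&\beta-\delta&-\beta\end{pmatrix}\quad(i=1,3),\qquad
\begin{pmatrix}-x_i&x_i\\x_i&-x_i\end{pmatrix}\quad(i=2,4).$$
Here $\alpha,\beta,\gamma,\delta\geq0$ depend on $i$, and
$x_i=\alpha+\beta-\gamma-\delta$ lies between $0$ and $\alpha+\beta$.

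As the row and column sums vanish, the terms of $Q(Z)$ from a single block add
up to $\sum Z_{rs}^2-2\sum_{r<r',\,s>s'}Z_{rs}Z_{r's'}$. This is $2x_i^2$ for
$i=2,4$, and for $i=1,3$ it is
$$x_i^2+\alpha^2+\beta^2+(\gamma-\delta)^2\ \geq\ \tfrac32x_i^2 .$$
Neighbouring letters alternate in $\bj$. If $i$ is odd and $j=i\pm1$, the
entries $-x_j,-x_j,x_j,x_j$ of block $j$ are multiplied in $Q(Z)$ by sums of
entries of block $i$ equal to $2\alpha,2\beta,2\gamma,2\delta$. So this pair of
blocks contributes $-2x_ix_j$. Altogether
\begin{align*}
Q(Z)&\geq\tfrac32x_1^2+2x_2^2+\tfrac32x_3^2+2x_4^2-2x_1x_2-2x_2x_3-2x_3x_4\\
&=\tfrac12x_1^2+(x_1-x_2)^2+(x_2-x_3)^2+\tfrac12(x_3-2x_4)^2 .
\end{align*}
If $Q(Z)\leq0$, then all the $x_i$ vanish, and then so do $\alpha$ and $\beta$
in both odd blocks. So $Z$ has zero diagonal, which forces $Z=0$. Hence
$Q(Z)>0$, and Lemma \ref{oneword} applies.
\end{pf}

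We can now assemble the theorem of Carter and Marsh.

\begin{theorem}
Suppose we are in type $A_4$, and let $\bi$ be any word.

(i) $M_\bi\subseteq\B$, and $\psi_\bi(F_\bi^{(\ba)})=\ba$ for all
$\ba\in C_\bi$. Thus $\psi_\bi(M_\bi)=C_\bi$, and $F_\bi^{(\ba)}$ is congruent to
$\widetilde F_{i_1}^{a_1}\cdots\widetilde F_{i_N}^{a_N}\cdot1$ modulo $v$ times
the crystal lattice, where $v$ is the quantum parameter.

(ii) $S_\bi^\bj$ is linear on $C_\bi$, the cone $X_\bi$ is a simplicial region of
linearity of $R$, and $\phi_\bj(M_\bi)=X_\bi\cap\N^{10}$.

(iii) The map $\bi\mapsto X_\bi$ is an isomorphism from the graph of
commutation classes of words to the graph of all simplicial regions.
\end{theorem}

\begin{pf}
Let $\ba\in C_\bi$. By Proposition \ref{cone}, $\ba=\psi_\bi(b)$ for some
$b\in\B$, and by (P3) $b$ occurs in $F_\bi^{(\ba)}$. By Proposition \ref{tight}
this monomial is itself in $\B$, so it equals $b$. This proves (i). Hence
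$\phi_\bj(M_\bi)=S_\bi^\bj(C_\bi)$, and (ii) follows from Propositions
\ref{cone} and \ref{region} and the count of walls after Proposition
\ref{span}. Part (iii) is Propositions \ref{all} and \ref{graph}.
\end{pf}

The assumption $n=4$ was needed only for Propositions \ref{all} and
\ref{tight}. The second of these fails in higher rank \cite{Re}. We do not
decide here whether the first extends to all $n$, as suggested in \cite{CM2}.

\end{document}
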